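\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Open problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\title{There Exists a Balanced $(8,6)$-function with Nonlinearity 114}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Can an S-box with 8 input bits and more than 4 output bits have nonlinearity greater than 112, the value reached by the inverse function? We show that it can. The function $F(x,\lambda)=\lambda x^{20}+(1+\lambda^3)x^{62}$ from $\F_{64}\times\F_4$ to $\F_{64}$ is a balanced $(8,6)$-function with nonlinearity 114. Thus $2^{n-1}-2^{n/2}$ is not an upper bound on the nonlinearity of $(n,n-2)$-functions with $n$ even. In coding terms, the Reed--Muller code RM(1,8) lies in a binary linear $[256,15,114]$ code. The proof writes each Walsh coefficient of $F$ as a quadratic sum plus a Kloosterman sum, and uses a congruence modulo 8 to show that the Kloosterman sum reaches its extreme value only where the quadratic sum vanishes.
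\end{abstract}

\section{Introduction}

An $(n,m)$-function, or S-box, is a map from $\F_2^n$ to $\F_2^m$. Its resistance to linear cryptanalysis is measured by its nonlinearity \cite{CarletBook}. Let $n$ be even. The nonlinearity is at most $2^{n-1}-2^{n/2-1}$, and Nyberg \cite{Nyberg91} proved that this bound is attained if and only if $m\le n/2$. In the same range of $m$ there are also balanced functions with nonlinearity greater than
\begin{equation}\label{eq:inv}
2^{n-1}-2^{n/2},
\end{equation}
see \cite{Dobbertin,ZhangPasalic}.

Much less is known when $n/2<m\le n$. The inverse function on $\F_{2^n}$ has nonlinearity \eqref{eq:inv} \cite{LW,Nyberg93}, and deleting some of its output bits gives the standard examples in this range. How far one can improve on them is a well-known open problem (see e.g., \cite{CarletBook,CarletOpen}). The case $n=8$ is of special interest, since the S-box of the AES is built from the inverse function on $\F_{256}$ and has nonlinearity 112 \cite{AES}. In particular, does there exist an $(8,m)$-function with $m\ge5$ and nonlinearity greater than 112? We know of no such function in the literature. Nor do we know of an $(n,n-2)$-function exceeding \eqref{eq:inv} for any even $n$.

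The known upper bounds leave room for such a function. For $(8,8)$-functions, the Sidelnikov--Chabaud--Vaudenay bound \cite{CV} is 116. Lou, Xu and Wang \cite{LXW} recently proved that a balanced Boolean function in 8 variables has nonlinearity at most 116, so this bound also holds for balanced $(8,m)$-functions for every $m$.

In this paper, we answer the above question positively for $m=5$ and $m=6$. We give an explicit balanced $(8,6)$-function with nonlinearity 114 and determine its absolute Walsh spectrum. The proof needs no computer. It is specific to $n=8$, and it does not cover $m=7$ or $m=8$.

The construction draws on three known ideas. The first is the concatenation of functions with disjoint Walsh supports \cite{PMJS,ZhangXiao}, which we apply to three multiples of a Gold function \cite{Gold}. The second is Dobbertin's replacement of a constant restriction by a highly nonlinear function \cite{Dobbertin}. The third is the use of the inverse function on a smaller field as a block of an $(n,m)$-function, as in the work of Carlet, Chen and Qu on differential uniformity \cite{CCQ}. With the triangle inequality, these blocks give only 112. The gain comes from showing that their largest Walsh coefficients never occur at the same point.

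Section~2 fixes the notation and recalls what we need on Kloosterman sums. Section~3 defines the function and computes its nonlinearity and its spectrum. Section~4 concludes and lists some open problems.

\section{Preliminaries}

Let $F$ be an $(n,m)$-function. Its {\em components} are the Boolean functions $b\cdot F$ with $0\ne b\in\F_2^m$. It is {\em balanced} if it takes every value $2^{n-m}$ times, or equivalently, if all its components are balanced. The {\em Walsh transform} of $F$ is
\[
W_F(u,b)=\sum_{z\in\F_2^n}(-1)^{b\cdot F(z)+u\cdot z}.
\]
The {\em nonlinearity} $nl(F)$ is the least Hamming distance between a component of $F$ and an affine function, so that
\begin{equation}\label{eq:nl}
nl(F)=2^{n-1}-\frac12\max_{u,\ b\ne0}|W_F(u,b)|.
\end{equation}
Any nondegenerate bilinear forms may be used in place of the dot products.

Let $\Tr_q$ be the trace map from $\F_q$ to $\F_2$, where $q$ is a power of 2. We write $\Tr=\Tr_{64}$, $\tr=\Tr_4$ and $\psi(x)=(-1)^{\Tr(x)}$. The trace and the norm from $\F_{64}$ to $\F_4$ are
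\[
T(x)=x+x^4+x^{16},\qquad N(x)=x^{21}.
\]
Then $\Tr(cx)=\tr(cT(x))$ for $c\in\F_4$ and $x\in\F_{64}$, and $T(c)=c$ for $c\in\F_4$. We fix $\omega\in\F_4\setminus\F_2$. Note that $\Tr(1)=0$ and $\Tr(\omega)=\Tr(\omega^2)=1$.

For $q\ge4$ and $t\in\F_q$, the {\em Kloosterman sum} is
\[
K_q(t)=\sum_{x\in\F_q}(-1)^{\Tr_q(x^{q-2}+tx)}.
\]
It includes the term $x=0$, so the classical sum over $\F_q^*$ equals $K_q(t)-1$. We have $K_q(0)=0$, and the substitution $x\mapsto x^2$ gives $K_q(t^2)=K_q(t)$. We write $K=K_{64}$. The next lemma collects the Weil bound and the lifting formulas.

\begin{lemma}[Theorems 5.43--5.46 of \cite{LN}]\label{lem:weil}
Let $t\in\F_q^*$ and $\kappa=K_q(t)-1$. Then $|\kappa|\le2\sqrt q$, and
\[
K_{q^2}(t)-1=2q-\kappa^2,\qquad K_{q^3}(t)-1=\kappa^3-3q\kappa .
\]
\end{lemma}

\section{There exists a balanced $(8,6)$-function with nonlinearity 114}

We identify $\F_2^8$ with $\F_{64}\times\F_4$ and $\F_2^6$ with $\F_{64}$. Define
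\begin{equation}\label{eq:F}
F(x,\lambda)=\lambda x^{20}+(1+\lambda^3)x^{62}=
\begin{cases}
\lambda x^{20}, & \lambda\ne0,\\
x^{62}, & \lambda=0.
\end{cases}
\end{equation}
Both 20 and 62 are coprime to 63. Hence $x\mapsto F(x,\lambda)$ permutes $\F_{64}$ for each $\lambda$, and $F$ is balanced.

For $a\in\F_{64}$, $\gamma\in\F_4$ and $b\in\F_{64}^*$, the Walsh coefficient of $F$ is
\[
W_F(a,\gamma,b)=\sum_{\lambda\in\F_4}(-1)^{\tr(\gamma\lambda)}\sum_{x\in\F_{64}}\psi\big(bF(x,\lambda)+ax\big).
\]
For $\lambda=0$, the substitution $x\mapsto bx$ turns the inner sum into $K(ab)$, because $b^{63}=1$. Therefore,
\begin{equation}\label{eq:split}
W_F(a,\gamma,b)=K(ab)+\sum_{\lambda\in\F_4^*}(-1)^{\tr(\gamma\lambda)}S_\lambda(a,b),
\end{equation}
where
\[
S_\lambda(a,b)=\sum_{x\in\F_{64}}\psi(\lambda bx^{20}+ax).
\]
We first evaluate the sums $S_\lambda$, and then locate the extreme values of $K$.

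\subsection{The three quadratic sums have disjoint supports}

Since $x^{20}=(x^5)^4$, the sums $S_\lambda$ are Walsh coefficients of a Gold function, and they can be evaluated by the usual squaring argument.

\begin{lemma}\label{lem:quad}
Let $a\in\F_{64}$, $b\in\F_{64}^*$ and $\lambda\in\F_4^*$. If $T(ab)^2=\lambda N(b)$, then $S_\lambda(a,b)=\pm16$. Otherwise, $S_\lambda(a,b)=0$.
\end{lemma}
\begin{proof}
We have $(x+y)^{20}+x^{20}=y^{20}+x^4y^{16}+x^{16}y^4$. Using $T(z)=T(z^4)=T(z^{16})$, we get
\[
T\big(b(x^4y^{16}+x^{16}y^4)\big)=T(b^{16}xy^4)+T(b^4xy^{16})=T\big(x(b^4y+by^4)^4\big).
\]
It follows that
\[
S_\lambda(a,b)^2=\sum_{y\in\F_{64}}\psi(\lambda by^{20}+ay)\sum_{x\in\F_{64}}\psi\big(\lambda x(b^4y+by^4)^4\big).
\]
The inner sum is 64 if $b^4y=by^4$, and 0 otherwise. This condition says that $(y/b)^4=y/b$, that is, $y=cb$ with $c\in\F_4$. For such $y$ we have $by^{20}=c^2N(b)\in\F_4$, and so
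\[
\Tr(\lambda by^{20}+ay)=\tr\big(\lambda c^2N(b)+cT(ab)\big)=\tr\big(c^2(\lambda N(b)+T(ab)^2)\big).
\]
Summing over $c$, we find that $S_\lambda(a,b)^2=256$ if $\lambda N(b)=T(ab)^2$, and that it is 0 otherwise.
\end{proof}

\begin{proposition}\label{prop:split}
Let $a\in\F_{64}$, $b\in\F_{64}^*$ and $t=ab$.
\begin{enumerate}
\item[(i)] If $T(t)=0$, then $W_F(a,\gamma,b)=K(t)$ for every $\gamma\in\F_4$.
\item[(ii)] If $T(t)\ne0$, then $W_F(a,\gamma,b)$ equals $K(t)+16$ for two values of $\gamma$, and $K(t)-16$ for the other two.
\end{enumerate}
\end{proposition}
\begin{proof}
If $T(t)=0$, then all three sums $S_\lambda(a,b)$ vanish by Lemma~\ref{lem:quad}. If $T(t)\ne0$, then exactly one of them is nonzero, namely the one with $\lambda=T(t)^2/N(b)$, and it equals $\pm16$. For this $\lambda$, the sign $(-1)^{\tr(\gamma\lambda)}$ takes each of its two values twice as $\gamma$ runs through $\F_4$. Both statements now follow from \eqref{eq:split}.
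\end{proof}

Both parts of \eqref{eq:split} are thus governed by the same parameter $t=ab$. The reason is the identity $x^{20}=N(x)x^{62}$.

\subsection{A congruence for the Kloosterman sums}

The following congruence is due to Helleseth and Zinoviev \cite{HZ}. We include a short proof, which reads the Walsh spectrum of a balanced function modulo 8 from the sum of its support, as in \cite[Section 3]{LXW}.

\begin{lemma}\label{lem:cong}
Let $q=2^k$ with $k\ge3$. Then $K_q(t)\equiv4\,\Tr_q(t)\pmod 8$ for every $t\in\F_q$.
\end{lemma}
\begin{proof}
This is clear for $t=0$, so let $t\ne0$. The set $D=\{x\in\F_q:\Tr_q(x^{q-2})=1\}$ has $q/2$ elements. Its sum in $\F_q$ is
\[
\sum_{x\in D}x=\sum_{x\ne0}x\,\Tr_q(x^{-1})=\sum_{i=0}^{k-1}\sum_{x\ne0}x^{1-2^i}=1,
\]
since $q-1$ divides $1-2^i$ only for $i=0$. Let $\nu$ be the number of $x\in D$ with $\Tr_q(tx)=1$. Then $\nu\equiv\Tr_q\big(t\sum_{x\in D}x\big)=\Tr_q(t)\pmod2$. Moreover,
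\[
K_q(t)=-2\sum_{x\in D}(-1)^{\Tr_q(tx)}=-q+4\nu .
\]
As 8 divides $q$, the congruence follows.
\end{proof}

By Lemma~\ref{lem:weil}, we have $-15\le K(t)\le17$. Together with Lemma~\ref{lem:cong}, this leaves the values in Table~\ref{tab:K}.

\begin{table}[!h]
\caption{Possible values of $K(t)$}\label{tab:K}
\begin{center}
\begin{tabular}{|c|c|}
\hline
$\Tr(t)$ & $K(t)$\\
\hline
0 & $-8,\ 0,\ 8,\ 16$\\
\hline
1 & $-12,\ -4,\ 4,\ 12$\\
\hline
\end{tabular}
\end{center}
\end{table}

By Proposition~\ref{prop:split}, a Walsh coefficient of $F$ can exceed 28 in absolute value only if there is a $t$ with $K(t)=16$ and $T(t)\ne0$. We will show that there is none.

\subsection{$K(t)=16$ only if $T(t)=0$}

We begin with the elements of the two subfields $\F_8$ and $\F_4$.

\begin{lemma}\label{lem:sub}
Let $t\in\F_8^*$. If $\Tr_8(t)=0$, then $K(t)=16$, and if $\Tr_8(t)=1$, then $K(t)=\pm8$. Moreover, $K(1)=-8$ and $K(\omega)=K(\omega^2)=12$.
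\end{lemma}
\begin{proof}
Let $\kappa=K_8(t)-1$. By Lemmas~\ref{lem:weil} and~\ref{lem:cong},
\[
|\kappa|\le5,\qquad \kappa\equiv4\,\Tr_8(t)-1\pmod8,\qquad K(t)=17-\kappa^2 .
\]
If $\Tr_8(t)=0$, then $\kappa=-1$ and $K(t)=16$. If $\Tr_8(t)=1$, then $\kappa\in\{3,-5\}$ and $K(t)\in\{8,-8\}$.

For $x\in\F_8\setminus\F_2$, one of $x$ and $x^{-1}$ is a root of $X^3+X+1$ and the other is a root of $X^3+X^2+1$. Hence $\Tr_8(x^{-1}+x)=1$, and $K_8(1)=2-6=-4$. This gives $K(1)=17-25=-8$.

Finally, $K_4(\omega)=\sum_{x\in\F_4}(-1)^{\tr((1+\omega)x)}=0$. Lemma~\ref{lem:weil} with $q=4$ and $\kappa=-1$ gives $K(\omega)=1+(-1+12)=12$, and $K(\omega^2)=K(\omega)$.
\end{proof}

Next we compute some moments of $K$ over the subspaces
\[
H=\{t\in\F_{64}:\Tr(t)=0\},\qquad P=\{t\in\F_{64}:T(t)=0\}.
\]
Here $|H|=32$, $|P|=16$ and $P\subset H$.

\begin{lemma}\label{lem:mom}
We have
\[
\sum_{t\in H}K(t)=64,\qquad \sum_{t\in H}K(t)^2=1792,\qquad \sum_{t\in P}K(t)^2=1152,
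\]
and $\sum_{t\in\F_{64}}K(t)^2=4096$.
\end{lemma}
\begin{proof}
For an $\F_2$-subspace $U$ of $\F_{64}$, let $U^\perp$ be its orthogonal complement under the form $\Tr(xy)$. Character orthogonality gives
\begin{equation}\label{eq:poisson}
\sum_{t\in U}K(t)=|U|\sum_{x\in U^\perp}\psi(x^{62}),\qquad
\sum_{t\in U}K(t)^2=|U|\sum_{h\in U^\perp}r(h),
\end{equation}
where $r(h)=\sum_{x\in\F_{64}}\psi\big(x^{62}+(x+h)^{62}\big)$.

Clearly $r(0)=64$. For $h\ne0$, put $x=hz$. The two terms with $z\in\F_2$ contribute $2\psi(h^{-1})$. For $z\notin\F_2$ we have $x^{62}+(x+h)^{62}=h^{-1}(z^2+z)^{-1}$, and the equation $z^2+z=v$ has $1+\psi(v)$ solutions. Therefore,
\[
r(h)=2\psi(h^{-1})+\sum_{v\ne0}\big(1+\psi(v)\big)\psi(h^{-1}v^{-1})=2\psi(h^{-1})+K(h^{-1})-2 .
\]
By Lemma~\ref{lem:sub}, we obtain $r(1)=-8$ and $r(\omega)=r(\omega^2)=8$.

Now $H^\perp=\F_2$, $P^\perp=\F_4$ and $\F_{64}^\perp=\{0\}$. By \eqref{eq:poisson}, the four sums in the statement equal $32\cdot2$, $32(64-8)$, $16(64-8+8+8)$ and $64\cdot64$.
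\end{proof}

\begin{proposition}\label{prop:ext}
The set $E=\{t\in\F_{64}:K(t)=16\}$ consists of the three roots of $X^3+X+1$. In particular, $E\subset P$.
\end{proposition}
\begin{proof}
The three roots are the nonzero elements of $\F_8$ with $\Tr_8(t)=0$, so they lie in $E$ by Lemma~\ref{lem:sub}.

By Table~\ref{tab:K}, we have $E\subset H$. Let $n_i$ be the number of $t\in H$ with $K(t)=8i$, where $i\in\{-1,0,1,2\}$. Lemma~\ref{lem:mom} gives
\begin{equation}\label{eq:count}
-n_{-1}+n_1+2n_2=8,\qquad n_{-1}+n_1+4n_2=28 .
\end{equation}
Adding these equations, we get $2n_1+6n_2=36$. Hence $|E|=n_2\le6$.

The set $E$ is closed under squaring, and every element outside $\F_4\cup\F_8$ has six distinct conjugates. If $E$ contained such an element, then $|E|\ge3+6$, which is impossible. So $E\subset\F_4\cup\F_8$. By Lemma~\ref{lem:sub} and $K(0)=0$, the three roots are the only elements of $E$.

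For $t\in\F_8$ we have $t^{16}=t^2$, and thus $T(t)=\Tr_8(t)$. Therefore $T$ vanishes on $E$.
\end{proof}

\subsection{Completion of the proof}

\begin{theorem}\label{thm:main}
The function $F$ in \eqref{eq:F} is a balanced $(8,6)$-function with nonlinearity 114. Each of its 63 components has the absolute Walsh spectrum given in Table~\ref{tab:W}.
\end{theorem}

\begin{table}[!h]
\caption{Distribution of $|W_F(a,\gamma,b)|$ for a fixed $b\ne0$}\label{tab:W}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Value & 0 & 4 & 8 & 12 & 16 & 20 & 24 & 28\\
\hline
Multiplicity & 28 & 28 & 44 & 36 & 36 & 36 & 20 & 28\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
We have already seen that $F$ is balanced. Fix $b\ne0$ and put $t=ab$. As $a$ runs through $\F_{64}$, so does $t$.

If $t\in P$, then $|W_F(a,\gamma,b)|=|K(t)|\le16$ by Proposition~\ref{prop:split}. If $t\notin P$, then $|K(t)|\le12$ by Proposition~\ref{prop:ext} and Table~\ref{tab:K}, and so $|W_F(a,\gamma,b)|\le16+12=28$. By \eqref{eq:nl}, we conclude that $nl(F)\ge114$.

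It remains to find the spectrum. Putting $n_2=3$ in \eqref{eq:count}, we get $n_1=9$ and $n_{-1}=7$, and then $n_0=13$. We now count the values of $|K(t)|$ on three sets, using Table~\ref{tab:K} and Lemma~\ref{lem:mom}.
\begin{itemize}
\item On $P$, the value 16 occurs 3 times. Since $1152=3\cdot256+6\cdot64$, the value 8 occurs 6 times, and the value 0 occurs 7 times.
\item On $H\setminus P$, the value 8 occurs $9+7-6=10$ times, and the value 0 occurs $13-7=6$ times.
\item On the 32 elements outside $H$, the values are 4 and 12, and their squares add up to $4096-1792=2304$. Hence 12 occurs 14 times and 4 occurs 18 times.
\end{itemize}
By Proposition~\ref{prop:split}, each $t\in P$ gives four Walsh coefficients of absolute value $|K(t)|$. Each $t\notin P$ gives two of absolute value $16+|K(t)|$ and two of absolute value $16-|K(t)|$. This yields Table~\ref{tab:W}. The largest value in it is 28, so $nl(F)=128-14=114$.
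\end{proof}

As a check, the squares of the 256 values in Table~\ref{tab:W} add up to $2^{16}$, as Parseval's identity requires.

\begin{corollary}\label{cor:max}
For $m\in\{5,6\}$, the maximum nonlinearity of a balanced $(8,m)$-function is 114 or 116.
\end{corollary}
\begin{proof}
Deleting an output bit of $F$ keeps it balanced and does not lower its nonlinearity. So the maximum is at least 114 for both values of $m$. A balanced Boolean function in 8 variables has even nonlinearity, and this nonlinearity is at most 116 by \cite[Theorem 1]{LXW}.
\end{proof}

\begin{corollary}
There is a binary linear $[256,15,114]$ code containing $\mathrm{RM}(1,8)$.
\end{corollary}
\begin{proof}
Take the truth tables of the functions $\Tr(bF(x,\lambda)+ax)+\tr(\gamma\lambda)+e$, where $a,b\in\F_{64}$, $\gamma\in\F_4$ and $e\in\F_2$. Those with $b=0$ form RM(1,8), which has dimension 9 and minimum weight 128. Those with $b\ne0$ have weight $128\pm\frac12W_F(a,\gamma,b)$, and the least such weight is 114. Hence the code has dimension $9+6$ and minimum distance 114.
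\end{proof}

\section{Conclusion and open problems}

We have shown that the value 112 given by the inverse function is not optimal for 8-bit S-boxes with 5 or 6 output bits, even among balanced ones. Our argument depends on two features of $\F_{64}$: the Gold function $x^{20}$ equals $N(x)/x$ for $x\neq0$, and the Kloosterman sum is extreme only on the kernel of $T$. We do not know a substitute for them in larger dimensions. The following questions remain.

\begin{problem}
For $m=5$ and $m=6$, is the maximum in Corollary~\ref{cor:max} equal to 114 or to 116?
\end{problem}

\begin{problem}
Is there an $(8,7)$-function, or an $(8,8)$-function, with nonlinearity greater than 112?
\end{problem}

\begin{problem}
Are there $(n,n-2)$-functions with nonlinearity greater than $2^{n-1}-2^{n/2}$ for infinitely many even $n$?
\end{problem}

\end{document}
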